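\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{The spaces that have the \v Cech--Stone remainder of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54D40; Secondary 57N15, 03E50}
\keywords{\v Cech--Stone remainder, manifold, near-homeomorphism, Continuum Hypothesis, elementary submodel}

\begin{abstract}
Let $M$ be a connected non-compact manifold of dimension at least two. We determine, under $\CH$, all paracompact spaces $Y$ for which $Y^*$ is homeomorphic to $M^*$. Outside a compact set they are the $\sigma$-directed inverse limits of copies of $M$, with near-homeomorphisms as bonding maps, that have weight at most $\cont$. Necessity is proved in ZFC. In particular, in ZFC, an arbitrary metrizable space has the remainder of $\R^n$, $n\ge2$, if and only if it is homeomorphic to $\R^n$ outside compact sets.
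\end{abstract}

\maketitle

\section*{Introduction}

Which spaces have the same \v Cech--Stone remainder as $\R^n$? For the half line $\HH=[0,\infty)$ a large supply was found by \textsc{Dow} and \textsc{Hart} \cite{DH}. Under $\CH$, every connected ordered space of countable cofinality and weight at most $\cont$, with a minimum but no maximum, has remainder $\HH^*$. We answer the question for $n\ge2$, and indeed for every connected non-compact manifold $M$ of dimension at least two.

Roughly, a space \emph{looks like $M$} if it is a $\sigma$-directed inverse limit of metrizable spaces that coincide with $M$ outside compact sets, with bonding maps that can be approximated by homeomorphisms; see \ref{ss:look}. The ordered spaces above look like $\HH$ in this sense. The first result is that, under $\CH$, a space of weight at most $\cont$ that looks like $M$ has remainder $M^*$.

The main result is the converse, which holds in ZFC: \emph{every paracompact space $Y$ whose remainder is homeomorphic to $M^*$ looks like $M$.} Nothing is assumed about the local structure of $Y$. The Euclidean charts have to be recovered from an abstract homeomorphism between the remainders.

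For metrizable spaces no set theory is left in the answer: $Y^*$ and $M^*$ are homeomorphic if and only if $Y$ and $M$ are homeomorphic outside compact sets. Moreover, on any countable family of continuous functions, each homeomorphism of the remainders acts like a trivial one. If $\mathfrak b>\omega_1$, this holds for all paracompact spaces.

\smallskip
The closest earlier result is that of \textsc{Vignati} \cite{V22}: under OCA and MA, every homeomorphism between remainders of locally compact Polish spaces is trivial. This is not provable in ZFC even for manifolds, because $M^*$ has $2^\cont$ autohomeomorphisms under $\CH$ (\textsc{Vignati} \cite{V17}). The general expectation, formulated in the survey by \textsc{Farah, Ghasemi, Vaccaro} and \textsc{Vignati} \cite{FGVV}, is that $\CH$ makes such quotient structures isomorphic whenever there is no obvious obstruction. In dimension one our converse is false; see Remark~\ref{r:sharp}.

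\smallskip
The reason for the rigidity is the following. A discrete family of balls in $M$ shows up in $M^*$ as the Boolean algebra $\mathcal P(\omega)/\mathrm{fin}$, which is very flexible under $\CH$. In dimension two or more the balls can be joined to infinity by disjoint rays, and the enlarged family shows up as $\mathcal P(\omega)$ itself. That algebra is not the union of a countable chain of proper subalgebras, and this forces every homeomorphism to treat the balls one at a time. A discrete family of lines was used before by \textsc{Farah} and \textsc{Vignati} \cite{FV}, to show that $C((\R^n)^*)$ is not countably saturated.

In this way we obtain maps from $Y$ to $M$ that approximate the given homeomorphism. They need not converge, since better approximations are valid only further out. We get around this by diagonalizing against possible failures on all compact pieces of $Y$ at once, and by correcting the approximations with the $\alpha$-approximation theorem.

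\smallskip
Section~\ref{s:prelim} fixes notation and Section~\ref{s:CH} contains the construction under $\CH$. The approximating maps are built in Section~\ref{s:lift}, and Section~\ref{s:emb} supplies two lemmas from geometric topology. The main theorem is proved in Section~\ref{s:main}. Section~\ref{s:special} treats metrizable spaces and the case $\mathfrak b>\omega_1$.

\section{Preliminaries}\label{s:prelim}

\subsection{Remainders}
All spaces are Tychonoff. Unless we say otherwise, $X$, $Y$ and $Z$ are $\sigma$-compact, locally compact and not compact. A set is \emph{bounded} if its closure is compact and \emph{cobounded} if its complement is bounded. `Far out' means outside some compact set, `almost all' means all but finitely many, and $A\subseteq^*B$ means that $A\setminus B$ is bounded. For $A\subseteq X$ put $A^*=\cl_{\beta X}A\setminus X$. If $A$ is closed, this is the remainder of $A$.

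The following facts are well known; the last is due to \textsc{van Mill} and \textsc{Mills} \cite{vMM}.

\begin{lemma}\label{l:basic}
Let $F$ and $G$ be closed in $X$.
\begin{enumerate}
\item $(F\cap G)^*=F^*\cap G^*$, and $A^*\subseteq G^*$ iff $A\subseteq^*G$.
\item If $P\subseteq O\subseteq X^*$, with $P$ closed and $O$ open, then $P\subseteq\Int H^*\subseteq H^*\subseteq O$ for some closed $H\subseteq X$.
\item $\Int G^*=X^*\setminus(X\setminus G)^*$.
\item Every clopen subset of $X^*$ is of the form $C^*$, where $C$ is clopen in some closed cobounded subset of $X$.
\item $F^*$ is a $P$-set in $X^*$: if it misses an $F_\sigma$-set, then it misses the closure of that set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use normality, and note that an unbounded set contains a sequence that tends to infinity. For (2) take the trace on $X$ of a small closed neighbourhood of $P$ in $\beta X$. Doing this for a point $p$ of $O=\Int G^*$ gives $H\subseteq^*G$, so $p\notin(X\setminus G)^*$; the other inclusion in (3) is clear. For (4) separate the set from its complement by disjoint open subsets of $\beta X$. For (5) let the closed sets $P_m$ miss $F^*$. Choose closed sets $G_m$ disjoint from $F$ with $P_m\subseteq G_m^*$. After we delete bounded parts they form a locally finite family, and then $(\bigcup_mG_m)^*$ misses $F^*$.
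\end{proof}

A \emph{germ} $f\colon Y\to X$ is a continuous proper map defined on a closed cobounded subset of $Y$. We shrink its domain whenever convenient. It induces a map $f^*\colon Y^*\to X^*$. An injective germ with cobounded range is a \emph{homeomorphism at infinity}, and the homeomorphisms $f^*$ obtained from these are called \emph{trivial}. For a bounded continuous function $\chi\in C_b(X)$ we write $\chi^*$ for the induced function on $X^*$.

\subsection{Discrete families}\label{ss:sums}
For a discrete family $\langle W_i\rangle_{i\in\omega}$ of closed sets in $X$ we write $W_A=\bigcup_{i\in A}W_i$ and $W=W_\omega$. The index map extends to $q\colon\beta W\to\beta\omega$, and for $u\in\omega^*$ we put $W_u=q^{-1}(u)=\bigcap_{A\in u}W_A^*$. If the $W_i$ are continua, then so is $W_u$.

Each $W_u$ is nowhere dense in $X^*$. Indeed, if $B\subseteq W$ is closed and unbounded, then $q[B^*]$ either meets $\omega$ or is infinite. We shall also use that
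\begin{equation}\label{e:open}
W_u\subseteq\cl\bigcup_{v\in T}W_v\qquad\text{whenever $T\subseteq\omega^*$ and $u\in\cl T$.}
\end{equation}
To see this, let $H$ be a closed neighbourhood in $\beta X$ of a point of $W_u$. The set $\{i:H\cap W_i\ne\emptyset\}$ belongs to $u$, hence to some $v\in T$, and so $H$ meets $W_v$.

For dimension theory we refer to \textsc{Engelking} \cite{E}. We use Ostrand's theorem in this form: if $\dim X\le n$, then every open cover of $X$ is refined by the union of $n+1$ discrete families of compact sets whose interiors cover $X$.

\begin{lemma}\label{l:dim}
\begin{enumerate}
\item If $\dim X^*\le n$, then some closed cobounded subset of $X$ has dimension at most $n$.
\item Let $\kappa$ be infinite and suppose that no closed cobounded subset of $X$ has weight at most $\kappa$. Then there are a discrete family $\langle D_k\rangle_k$ of compact sets and $\kappa^+$ functions in $C_b(X)$, any two of which are at distance at least $1/2$ on every $D_k$.
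\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the countable sum theorem gives a discrete family of compact sets $D_k$ of dimension above $n$. Each has an essential family of pairs $(A_k^j,B_k^j)$, $j\le n$. There are continuous functions $\chi_j$ on $X^*$ without a common zero, with $\chi_j=-1$ on $(\bigcup_kA_k^j)^*$ and $\chi_j=1$ on $(\bigcup_kB_k^j)^*$. Their extensions to $\beta X$ contradict essentiality for large $k$.

(2) There is a discrete family of compact sets $D_k$ of weight above $\kappa$. By Riesz's lemma the unit ball of $C(D_k)$ has a $1/2$-separated subset of size $\kappa^+$. Combine these functions and extend them to $X$.
\end{proof}

\subsection{Manifolds}
Throughout, $M$ is a connected, non-compact, metrizable topological manifold without boundary, of dimension $n\ge2$. We regard it as a closed subset of some $\R^\ell$, with the Euclidean metric $d$.

A \emph{gauge} is a function $\eps\colon M\to(0,1]$ with Lipschitz constant at most $1/2$. Every positive continuous function dominates a gauge. So one gauge can meet a locally finite family of smallness demands, and it can meet each of countably many demands far out. Put
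$$N(x,\eps)=\{x'\in M:d(x,x')\le\eps(x)\},\qquad N(A,\eps)=\bigcup_{x\in A}N(x,\eps).$$
A map $g$ is \emph{$\eps$-close} to $f$ if $g(z)\in N(f(z),\eps)$ for all $z$ far out in their common domain. We say that $\eps$ \emph{controls} $\chi\in C_b(M)$ if the oscillation of $\chi$ on $N(x,\eps)$ tends to $0$ as $x\to\infty$. Any family of fewer than $\mathfrak b$ functions is controlled by a single gauge.

Let $B_r$ be the closed ball of radius $r$ about the origin of $\R^n$. An \emph{atlas} is a sequence of embeddings $c_i\colon B_{10}\to M$ such that the sets $c_i[B_1]$ cover $M$, together with a partition of $\omega$ into finitely many \emph{classes}, on each of which the sets $c_i[B_{10}]$ form a discrete family.

Every open cover is refined by an atlas. Indeed, cover $M$ by $n+1$ discrete families of small compact sets that lie in coordinate neighbourhoods. Cover each of these sets by finitely many balls of a very small radius $r$ with centres in the lattice $(r/\sqrt n)\mathbb Z^n$, and sort the centres by their residues modulo a fixed integer larger than $20\sqrt n$.

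We need the following standard form of the deformation theorem of \textsc{Edwards} and \textsc{Kirby} \cite[Theorem 5.1]{EK}.

\begin{theorem}\label{t:EK}
Let $C\subseteq O\subseteq M$, with $C$ compact and $O$ open, and let $a>0$. There is $b>0$ such that every embedding of $O$ into $M$ that moves no point by more than $b$ agrees on $C$ with an autohomeomorphism of $M$ that is the identity outside $O$ and moves no point by more than $a$.
\end{theorem}

\subsection{Spaces that look like $M$}\label{ss:look}
A germ $f\colon Z\to X$ is a \emph{near-homeomorphism at infinity} if for every open cover $\cV$ of $X$ there is a homeomorphism at infinity $g$ such that, for $z$ far out, $f(z)$ and $g(z)$ are \emph{$\cV$-close}, that is, lie in one member of $\cV$.

The space $Y$ \emph{looks like $M$} if there are a $\sigma$-directed inverse system of metrizable spaces $Y_\sigma$ and compatible perfect surjections $\pi_\sigma\colon Y\to Y_\sigma$ such that
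\begin{enumerate}
\item every continuous map $Y\to\R^\omega$ factors through some $\pi_\sigma$, so that $Y$ is the limit of the system;
\item every $Y_\sigma$ is homeomorphic to $M$ at infinity;
\item every bonding map is a near-homeomorphism at infinity.
\end{enumerate}

For example, let $X$ be one of the ordered spaces of the Introduction. Its continuous non-decreasing functions separate points, so every continuous map $X\to\R^\omega$ factors through a non-decreasing perfect map onto $\HH$. Such a map from $\HH$ onto itself is a near-homeomorphism. It follows that $X\times S^{n-1}$ looks like $\R^n$.

\section{Remainders of spaces that look like $M$}\label{s:CH}

We begin with the easier half of the characterization.

\begin{theorem}[$\CH$]\label{t:CH}
If $Y$ looks like $M$ and has a closed cobounded subset of weight at most $\cont$, then $Y^*$ and $M^*$ are homeomorphic.
\end{theorem}

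The homeomorphism will be the limit of an $\omega_1$-sequence of germs, as in Section~4 of \textsc{Dow} and \textsc{Hart} \cite{DH} and in \textsc{Vignati} \cite{V17}. The next lemma takes us past the limit ordinals.

\begin{lemma}\label{l:patch}
For every gauge $\gamma$ there is a gauge $\gamma^-$ with the following property. Let $t\colon M\to M$ be a homeomorphism at infinity that is $\gamma^-$-close to the identity, and let $K$ be compact. Then some autohomeomorphism of $M$ is the identity on $K$, equals $t$ far out, and maps every $x$ into $N(x,\gamma)$.
\end{lemma}

\begin{proof}
Assume $\gamma<1/2$. Apply Theorem~\ref{t:EK} to the subsets $C_m=\{m\le|x|\le m+1\}$ and $O_m=\{m-1<|x|<m+2\}$ of $M$, with $a=\inf\gamma[O_m]$. This determines $\gamma^-$. For one large $m$ take the resulting autohomeomorphism $t_m$, which agrees with $t$ on $C_m$. Use $t_m$ where $|x|\le m+1$ and $t$ where $|x|\ge m$. This defines a proper local homeomorphism. It is injective because it moves points by less than $1/2$, and it is onto because $M$ is connected.
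\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CH}]
Both $C(M^*)$ and $C(Y^*)$ have cardinality $\cont$. List them as $\langle\phi_\alpha^*\rangle_{\alpha<\omega_1}$ and $\langle\psi_\alpha^*\rangle_{\alpha<\omega_1}$. We construct gauges $\eps_\alpha$ and germs $p_\alpha$ of the form $g\circ\pi_\sigma$, where $g\colon Y_\sigma\to M$ is a homeomorphism at infinity. For germs $p$ and $p'$ into $M$ write $p\approx_\alpha p'$ if $d(p(y),p'(y))/\eps_\alpha(p(y))\to0$ as $y\to\infty$. This is an equivalence relation because $\eps_\alpha$ is Lipschitz. For all $\beta$ and all $\alpha<\beta$ we demand that
\begin{enumerate}
\item[(a)] $p_\beta\approx_\alpha p_\alpha$;
\item[(b)] $\eps_\beta/\eps_\alpha\to0$ at infinity, and $\eps_\beta\le\eps_\alpha^-$ far out;
\item[(c)] $\psi_\beta^*=\chi_\beta^*\circ p_\beta^*$ for some $\chi_\beta\in C_b(M)$, and $\eps_\beta$ controls $\chi_\beta$ and $\phi_\beta$.
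\end{enumerate}
Then $\phi^*\circ p_\alpha^*$ is eventually constant in $\alpha$, for every $\phi\in C_b(M)$. Each $p_\alpha^*$ is onto, so the eventual values define an embedding of the ring $C(M^*)$ into $C(Y^*)$. By (c) it is onto, and the theorem follows.

At stage $\beta$ take an index $\tau$ above all indices used so far such that $\psi_\beta$ factors through $\pi_\tau$. It suffices to find a homeomorphism at infinity $g\colon Y_\tau\to M$ for which $p_\beta=g\circ\pi_\tau$ satisfies (a); then $\chi_\beta$ exists and we choose $\eps_\beta$ small enough. Since the bonding maps are near-homeomorphisms at infinity, there is for each single $\alpha<\beta$ a $g$ with $g\circ\pi_\tau\approx_\alpha p_\alpha$. This settles the successor case.

If $\beta$ is a limit, let $\langle\alpha_k\rangle_k$ increase to $\beta$ and take $g_k$ with $g_k\circ\pi_\tau\approx_{\alpha_k}p_{\alpha_k}$. Then $g_k\approx_{\alpha_j}g_j$ for $j\le k$. Put $G_1=g_1$ and $G_{k+1}=t_k\circ G_k$, where $t_k$ comes from Lemma~\ref{l:patch} applied to $\gamma=\eps_{\alpha_{k-1}}$, to $g_{k+1}\circ g_k^{-1}$ and to a compact set $K_k$. Thus $G_k=g_k$ far out. We take $K_k$ to contain its predecessors, the set $\{|x|\le k\}$ and the image of that set under $t_{k-1}\circ\dots\circ t_1$. We also take it so large that $G_k(z)\notin K_k$ implies $G_k(z)=g_k(z)$ and
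$$d\bigl(g_k(z),g_j(z)\bigr)+\eps_{\alpha_{k-1}}\bigl(g_k(z)\bigr)\le\tfrac1k\,\eps_{\alpha_j}\bigl(g_j(z)\bigr)\qquad(j\le k-2).$$
The maps $t_k\circ\dots\circ t_1$ and their inverses stabilize on each compact set, so they converge to an autohomeomorphism $T$ of $M$. Let $g=T\circ g_1$. If $k$ is the last index with $G_k(z)\notin K_k$, then $g(z)=t_k(g_k(z))$, and this $k$ tends to infinity with $z$. Hence $g\approx_{\alpha_j}g_j$ for all $j$, which gives (a).
\end{proof}

\section{Approximate liftings}\label{s:lift}

From now on we work in ZFC. In this section $h\colon Y^*\to M^*$ is a homeomorphism. A germ $f\colon Y\to M$ is an \emph{$\eps$-lift} of $h$ if
$$h[A^*]\subseteq N(f[A],\eps)^*$$
for every subset $A$ of its domain. Note that this inclusion by itself makes $f$ proper.

\begin{theorem}\label{t:lift}
The homeomorphism $h$ has an $\eps$-lift for every gauge $\eps$.
\end{theorem}

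We first treat one infinite class of an atlas. Index it by $\omega$, put $U_i=c_i[B_2]$, and use the notation of~\ref{ss:sums}. The next lemma is the place where the dimension of $M$ matters.

\begin{lemma}\label{l:comb}
There are closed sets $U_i'\subseteq V_i\subseteq W_i$ in $M$ such that $U_i'$ is a compact neighbourhood of $U_i$, $W_i$ is a neighbourhood of $V_i$, the family $\langle W_i\rangle_i$ is discrete, and every nonempty clopen subset of $V^*$ contains a continuum with nonempty interior in $M^*$.
\end{lemma}

\begin{proof}
Choose an arc $A_i\subseteq U_i$ from $d_i=c_i(0)$ to another point $e_i$. Let $D=\{d_i:i\in\omega\}$ and $E_0=\{e_i:i\in\omega\}$. Exhaust $M$ by compact sets $K_m\subseteq\Int K_{m+1}$, with $K_0=\emptyset$, such that all components of $M\setminus K_m$ are unbounded.

Suppose that $E_m$ is closed, discrete and disjoint from $K_m\cup D$. As $n\ge2$, no closed discrete set separates a connected open subset of $M$. So we can push the finitely many points of $E_m\cap K_{m+1}$ out of $K_{m+1}$, one after another, each time fixing $K_m\cup D$ and the other points. Let $g_m$ be the resulting autohomeomorphism of $M$ and let $E_{m+1}=g_m[E_m]$.

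The maps $g_0^{-1}\circ\dots\circ g_m^{-1}$ stabilize on every compact set. Their limit is an open embedding $\iota\colon M\to M$ that fixes $D$ and whose range misses $E_0$. Let $R_i$ be the preimage under $\iota$ of the part of $A_i$ from $d_i$ to its first point outside $\iota[M]$. Then $R_i$ is a closed copy of $\HH$ that starts at $d_i$, and $\langle R_i\rangle_i$ is discrete.

Expand the $R_i$ to a discrete family of open sets $O_i$. After applying an autohomeomorphism that is radial on each $c_i[B_3]$ and the identity elsewhere, we may assume $U_i\subseteq O_i$. Let $W_i=\cl O_i$. Following $R_i$, choose in $O_i$ a sequence of continua with nonempty interior that tends to infinity, in which consecutive terms meet, and whose first term $U_i'$ is a neighbourhood of $U_i$. Let $V_i$ be its union. Then $V_i$ is connected, and $V_i^*$ is a decreasing intersection of continua, hence a continuum. It has nonempty interior by Lemma~\ref{l:basic}(3).

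Finally, consider a nonempty clopen set $C^*\subseteq V^*$, with $C$ as in Lemma~\ref{l:basic}(4). Almost every $V_i$ is contained in $C$ or disjoint from it. So some $C\cap V_i$ is unbounded. Then $C^*$ meets $V_i^*$ and therefore contains it.
\end{proof}

\begin{lemma}\label{l:key}
Let $E\subseteq Y$ be closed with $h[E^*]\subseteq U^*$. There is a discrete family $\langle E_i\rangle_i$ of compact subsets of $E$ such that $E\subseteq^*\bigcup_iE_i$ and $h[E_A^*]\subseteq U_A^*$ for all $A\subseteq\omega$.
\end{lemma}

\begin{proof}
Take the sets from Lemma~\ref{l:comb}. Since $V^*\subseteq\Int W^*$, there is a closed $G\subseteq Y$ with $V^*\subseteq h[G^*]\subseteq W^*$. Let $\theta=q\circ h\colon G^*\to\beta\omega$, where $q$ is the index map of $W$.

\smallskip\noindent\emph{Step 1: lifting $\theta$.}
Let $G_0\supseteq G_1\supseteq\cdots$ be closed cobounded subsets of $G$ such that every cobounded subset contains one of them. Let $\mathcal A_m$ consist of those $A\subseteq\omega$ for which $\theta^{-1}[\cl A]=C^*$ for some clopen subset $C$ of $G_m$. These are increasing subalgebras of $\mathcal P(\omega)$, and by Lemma~\ref{l:basic}(4) their union is $\mathcal P(\omega)$. By a theorem of \textsc{Koppelberg} \cite{K}, a complete Boolean algebra is not the union of an increasing sequence of proper subalgebras. So, replacing $G$ by some $G_m$, we have for every $A\subseteq\omega$ a clopen $C_A\subseteq G$ with $C_A^*=\theta^{-1}[\cl A]$.

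Let $L$ be the closed set of points of $G$ that lie in no compact open subset of $G$. A compact component of a locally compact space has a base of compact open neighbourhoods, so $L$ is the union of the non-compact components of $G$. The map $A\mapsto C_A$ preserves the Boolean operations up to compact open sets. Hence
$$\psi(y)=\{A:y\in C_A\}$$
is an ultrafilter for each $y\in L$. The map $\psi\colon L\to\beta\omega$ is continuous, since $\psi^{-1}[\cl A]=C_A\cap L$. The same formula shows that $\beta\psi=\theta$ on $L^*$.

\smallskip\noindent\emph{Step 2: the set $F=\psi[L]\cap\omega^*$ is finite.}
If not, it contains a relatively discrete sequence $\langle v_k\rangle_k$ of distinct points. The map $\psi$ is constant on the components of $L$, and these are unbounded. So there are $y_k\in L$ with $\psi(y_k)=v_k$ and $y_k\to\infty$. The nonempty set $P=h[\{y_k:k\in\omega\}^*]$ is a $P$-set in $M^*$, and $q[P]$ consists of accumulation points of the $v_k$. Thus $P$ misses every $W_{v_k}$, but by \eqref{e:open} it lies in the closure of their union. This is a contradiction.

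A compact subset of $\omega\cup F$ is finite. It follows that $\psi$ is locally constant. In particular, $L$ is the union of the two closed sets $L_0=\psi^{-1}[\omega]$ and $L_1=\psi^{-1}[F]$.

\smallskip\noindent\emph{Step 3: if $H\subseteq G$ is closed, $h[H^*]\subseteq(U')^*$ and $\theta[H^*]\cap F=\emptyset$, then $H^*\subseteq L_0^*$.}
As $\theta[L_1^*]\subseteq F$, it suffices to show $H\subseteq^*L$. Suppose that $y_k\in H\setminus L$ and $y_k\to\infty$. Let $J_k$ be the component of $y_k$ in $G$; it is compact. After passing to a subsequence, either all $J_k$ meet one compact set or the $J_k$ tend to infinity.

In the first case pick $x_k\in J_k$ in that compact set and fix $u\in\omega^*$. Let $x\in G$ and $y\in H^*$ be the $u$-limits of the $x_k$ and of the $y_k$. A clopen subset of $G$ that contains $x$ contains $y_k$ for a set of $k$ in $u$. Therefore $x\in L$ and $\psi(x)=\theta(y)$. But $\theta(y)\in\omega^*$, because $h(y)\in(U')^*$ and the $U'_i$ are compact. So $\theta(y)\in F$, contrary to assumption.

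In the second case we may pass to a further subsequence and enlarge the $J_k$ to a discrete family of compact open subsets $O_k$ of $G$. Then $h[O^*]\cap V^*$ is a nonempty clopen subset of $V^*$. By Lemma~\ref{l:comb}, $O^*$ contains a continuum with nonempty interior in $Y^*$. That continuum lies in a single set $O_u$, which is nowhere dense. This is again a contradiction.

\smallskip\noindent\emph{Step 4.}
By Step~3 and Lemma~\ref{l:basic}(2), $L_0^*$ contains the open set $h^{-1}[\Int(U')^*]\setminus\theta^{-1}[F]$. Since $\theta^{-1}[F]$ is nowhere dense, $L_0^*$ contains all of $h^{-1}[\Int(U')^*]$, and hence $E^*$. So $E\subseteq^*L_0$.

Put $E_i=E\cap\psi^{-1}(i)$. These closed sets form a discrete family because $\psi$ is locally constant. For $A\subseteq\omega$ we have $h[E_A^*]\subseteq U^*\cap q^{-1}[\cl A]=U_A^*$. Taking $A=\{i\}$ shows that $E_i$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
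Let $\rho$ retract a neighbourhood of $M$ in $\R^\ell$ onto $M$. Cover $M$ by convex open subsets $H$ of the domain of $\rho$, so small that $H\cap M\subseteq N(x,\eps)$ for every $x\in\rho[H]$. Take an atlas so fine that the star of each $U_i=c_i[B_2]$ in $\langle U_j\rangle_j$ lies in one of these sets.

For every infinite class $I$ choose a closed $E\subseteq Y$ with
$$\Bigl(\bigcup_{i\in I}c_i[B_1]\Bigr)^*\subseteq\Int h[E^*]\subseteq h[E^*]\subseteq U_I^*,$$
and apply Lemma~\ref{l:key}. For $i$ in a finite class let $E_i=\emptyset$. We obtain a locally finite family of compact sets $E_i$ such that $h[(\bigcup_{i\in J}E_i)^*]\subseteq(\bigcup_{i\in J}U_i)^*$ for all $J\subseteq\omega$. By Lemma~\ref{l:basic}(3) their interiors cover a cobounded set.

For almost all pairs $i,j$ with $E_i\cap E_j\ne\emptyset$ we have $U_i\cap U_j\ne\emptyset$. Otherwise we could choose $y_k\in E_{i_k}\cap E_{j_k}$ tending to infinity, with $\bigcup_kU_{i_k}$ and $\bigcup_kU_{j_k}$ disjoint, and $h$ would map $\{y_k:k\in\omega\}^*$ into the remainders of both unions.

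On a closed cobounded set take a partition of unity $\langle\lambda_i\rangle_i$ subordinate to $\langle\Int E_i\rangle_i$, and put $f(y)=\rho\bigl(\sum_i\lambda_i(y)c_i(0)\bigr)$. Far out, $f$ is defined and continuous, and $y\in E_i$ implies $U_i\subseteq N(f(y),\eps)$. Given $A$, the choice $J=\{i:E_i\cap A\ne\emptyset\}$ now shows $h[A^*]\subseteq N(f[A],\eps)^*$.
\end{proof}

\begin{lemma}\label{l:props}
Let $f$ be an $\eps$-lift.
\begin{enumerate}
\item Every $\eps$-lift is $4\eps$-close to $f$.
\item For $x$ far out, $N(x,3\eps)$ meets the range of $f$.
\item A germ that is $\eps$-close to $f$ is an $\eps'$-lift for every gauge $\eps'\ge4\eps$.
\item If $\eps$ controls $\chi$, then $\chi^*\circ h=\chi^*\circ f^*$.
\item Let $\cV$ be an open cover of $Y$. If $\eps$ is small enough, depending only on $\cV$, then for $y$ far out, $f(y')\in N(f(y),\eps)$ implies that $y$ and $y'$ are $\cV$-close.
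\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f'$ be an $\eps$-lift. Suppose that $N(f(y_k),\eps)$ and $N(f'(y_k),\eps)$ are disjoint for a sequence $y_k\to\infty$. Along a subsequence their unions are disjoint closed sets, which contradicts the definition of a lift. So far out the two balls meet, and the Lipschitz condition gives the bound.

(2) By Lemma~\ref{l:basic}(1), the closure of $N(\operatorname{ran}f,\eps)$ is cobounded.

(3) If $x'\in N(x,\eps)$, then $N(x,\eps)\subseteq N(x',4\eps)$.

(4) Let $p\in Y^*$, $b=\chi^*(f^*(p))$ and $a>0$. Then $p\in A^*$, where $A=\{y:|\chi(f(y))-b|<a\}$, and $|\chi^*-b|\le a$ on $N(f[A],\eps)^*$.

(5) We have $\dim Y^*\le\dim\beta M=n$. By Lemma~\ref{l:dim} and Ostrand's theorem there are discrete families $\mathcal D_0,\dots,\mathcal D_n$ of compact sets that refine $\cV$ and whose interiors cover a cobounded set. Let $D_j=\bigcup\mathcal D_j$. The interiors of the sets $h[D_j^*]$ cover $M^*$. So there are closed sets $F_j\subseteq M$ whose interiors cover $M$ and with $F_j^*\subseteq h[D_j^*]$. Let $\eps$ be so small that every $N(x,3\eps)$ lies in a continuum of diameter at most $1$ that is contained in some $F_j$.

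Suppose that $y_k,y_k'$ are counterexamples with $y_k\to\infty$, and let $H_k$ be such a continuum for $x=f(y_k)$. It contains $N(f(y_k),\eps)$ and $N(f(y_k'),\eps)$. We may assume that the $H_k$ form a discrete family in one $F_j$. For $u\in\omega^*$, the $u$-limits of the $y_k$ and of the $y_k'$ both lie in the continuum $h^{-1}[H_u]\subseteq D_j^*$. So for almost all $k$ the points $y_k$ and $y_k'$ lie in $D_j$, necessarily in different members of $\mathcal D_j$. Along a subsequence no member contains both some $y_k$ and some $y_l'$. For $u$ concentrated on that subsequence, a clopen subset of $D_j^*$ separates the two limits, which is impossible.
\end{proof}

\section{Two lemmas on embeddings}\label{s:emb}

A map $F\colon S^n\to S^n$ is a \emph{$\gamma$-equivalence} if there are a map $G$ and homotopies from $FG$ and from $GF$ to the identity such that the tracks of the first, and the $F$-images of the tracks of the second, have diameter less than $\gamma$. We use the $\alpha$-approximation theorem for the sphere only: \emph{for every $a>0$ there is $\gamma>0$ such that every $\gamma$-equivalence $S^n\to S^n$ is within $a$ of a homeomorphism.} It is due to \textsc{Chapman} and \textsc{Ferry} \cite{CF} for $n\ge5$, to \textsc{Ferry} and \textsc{Weinberger} \cite{FW} for $n=4$, and to \textsc{Jakobsche} \cite{J2,J3} for $n=2,3$; the case $n=3$ uses Perelman's proof of the Poincar\'e conjecture. A statement for all dimensions is in \textsc{Lytchak} and \textsc{Nagano} \cite[Theorem 4.7]{LN}.

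The first lemma is a local version of the theorem of \textsc{Ferry} \cite{F} on maps with small fibers. We derive the form that we need by his method.

\begin{lemma}\label{l:ferry}
For every $a>0$ there is $\delta>0$ with the following property. Let $g\colon B_7\to\R^n$ be continuous, let $t\ge0$, and suppose that $|g(x)-g(x')|\le t$ implies $|x-x'|<\delta$. Then there is an embedding $s$ of the closed $t$-neighbourhood of $g[B_4]$ into $\R^n$ such that $|s(z)-x|<a$ whenever $x\in B_4$ and $|z-g(x)|\le t$.
\end{lemma}

\begin{proof}
Let $\delta<\min\{1/10,a/2\}$. A partition of unity gives a continuous $f\colon\R^n\to\R^n$ with $|f(g(x))-x|<\delta$ on $B_7$. Let $V$ be the component of $\R^n\setminus g[\partial B_7]$ that contains $g[B_{7-\delta}]$. Any other component over which $g$ has nonzero degree lies in $g[B_7\setminus B_{7-\delta}]$, where $f$ has no zero. Since $f\circ g$ has degree $1$ over the origin, the product formula shows that $g$ has degree $\pm1$ over $V$. In particular $V\subseteq g[B_7]$.

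If $x\in B_4$ and $|z-g(x)|\le t$, then $z\in V$, so $z=g(x')$ with $|x-x'|<\delta$. It therefore suffices to find an embedding $s$ of $g[B_5]$ with $|s(g(x))-x|<a/2$ on $B_5$.

For $A\subseteq B_{13/2}$ put $\widetilde A=V\cap f^{-1}[A]=g[B_7]\cap f^{-1}[A]$. This set is open if $A$ is open and compact if $A$ is compact. Let $A^\delta$ be the open $\delta$-neighbourhood of $A$. For $A\subseteq B_6$ we have
$$g^{-1}[\widetilde A]\subseteq A^\delta\quad\text{and}\quad g[A^\delta]\subseteq\widetilde{A^{2\delta}}.$$
Call an inclusion of open subsets of $S^n=\R^n\cup\{\infty\}$ \emph{null} if it is zero on reduced integral homology and every loop in the smaller set contracts in the larger one.

\smallskip\noindent\emph{Claim 1. Let $A\subseteq B_6$ be open. If $A^\delta$ is simply connected, then loops in $\widetilde A$ contract in $\widetilde{A^{2\delta}}$. If $A$ is a ball, then this inclusion is null and is zero on reduced cohomology.}

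The map $g\colon g^{-1}[\widetilde A]\to\widetilde A$ is proper and has degree $\pm1$ over every component. By Poincar\'e duality it is surjective on homology and injective on cohomology. Its composition with the inclusion factors through $A^\delta$. This gives the statements on homology and cohomology. For loops, let $V'$ be a component of $\widetilde A$ and let $H\subseteq\pi_1(V')$ be the kernel of the map induced by the inclusion. On each component of $g^{-1}[V']$ the map $g$ lifts to the covering of $V'$ that belongs to $H$. Its degree there is thus a multiple of the index of $H$, and zero if the index is infinite. The degrees add up to $\pm1$, so $H=\pi_1(V')$.

\smallskip\noindent\emph{Claim 2. Put $O_r=S^n\setminus\widetilde{B_r}$. For $5\le r\le6$ the inclusion $O_r\subseteq O_{r-6\delta}$ is null.}

By Claim~1 the inclusion of $\widetilde{B_{r-6\delta}}$ into $\widetilde{B_r}$ is zero on reduced \v Cech cohomology, so Alexander duality takes care of homology. If $n=2$, note that the continuum $g[B_{r-\delta}]$ lies between these two compact sets and that its complementary domains are simply connected. If $n\ge3$, extend a given loop in $O_r$ to a map of a disc into $S^n$. Let $A=\{r-4\delta<|x|<r-2\delta\}$. The preimage of $\widetilde{B_{r-4\delta}}$ has a neighbourhood in the open disc that is a compact polyhedral surface whose boundary is mapped into $\widetilde A$. As $A^\delta$ is simply connected, we can redefine the map inside the outermost boundary circles to take values in $\widetilde{A^{2\delta}}$. The new disc lies in $O_{r-6\delta}$.

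\smallskip
Let $\kappa\colon\R^n\to S^n$ collapse the complement of $\Int B_6$ to a point $*$. Define a continuous surjection $F\colon S^n\to S^n$ by $F=\kappa\circ f$ on $V$ and $F=*$ outside $\widetilde{B_6}$. Use Claim~1 away from $*$ and Claim~2 near $*$. We find for every $\gamma>0$ a $\gamma'>0$ such that, if $\delta$ is small enough, every open set of diameter less than $\gamma'$ lies in one of diameter less than $\gamma$ with a null inclusion between their $F$-preimages. Neither $\gamma'$ nor the bound on $\delta$ depends on $g$.

Now we use the `eventual Hurewicz' argument. A composition of $l_k$ null inclusions factors through a $k$-connected complex, where $l_1=2$ and $l_{k+1}=2l_k+1$. For $k=1$, attach $2$-cells to a component of the middle set. In the inductive step we get a map between $k$-connected complexes that is zero on $H_{k+1}$, hence on $\pi_{k+1}$, and we attach $(k+2)$-cells to its domain.

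Applying the previous two paragraphs at finitely many scales, we get the following, with the same quantifiers. A map into $S^n$ of a sphere of dimension at most $n$, whose $F$-image has diameter less than $\gamma'$, extends to a map of the ball whose $F$-image has diameter less than $\gamma$. Triangulate the range of $F$ finely, lift the vertices and extend over successive skeleta. This gives $G$ with $FG$ close to the identity, and hence homotopic to it with small tracks. Then triangulate the domain finely and extend $\mathrm{id}\cup GF$ over the cells of $S^n\times[0,1]$ in the same way. So $F$ is a $\gamma$-equivalence, for any prescribed $\gamma$, once $\delta$ is small enough. Take a homeomorphism $F'$ sufficiently close to $F$ and let $s=\kappa^{-1}\circ F'$ on $g[B_5]$.
\end{proof}

The second lemma is the usual gluing argument, as in \textsc{Cheeger} and \textsc{Kister} \cite{CK}, carried out at infinity.

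\begin{lemma}\label{l:glue}
Fix an atlas. For every gauge $\eps$ there is a gauge $\delta$ with the following property. Let $f\colon Z\to M$ be a germ such that
\begin{enumerate}
\item[(a)] $N(x,\delta)$ meets the range of $f$ for all $x$ far out, and
\item[(b)] for almost all $i$ some open embedding of $f^{-1}[c_i[\Int B_2]]$ into $M$ maps every $z$ into $N(f(z),\delta)$.
\end{enumerate}
Then some homeomorphism at infinity is $\eps$-close to $f$.
\end{lemma}

\begin{proof}
An \emph{$\eta$-embedding over} an open set $O\subseteq M$ is an open embedding into $M$ of $f^{-1}[O]$, minus a compact set, that is $\eta$-close to $f$.

We first make an observation. Let $C\subseteq O$ be closed, let $\eta$ be small enough, depending only on $C$ and $O$, and let (a) hold with $\delta\le\eta$. Then every $\eta$-embedding $s$ over $O$ satisfies $C\subseteq^*\operatorname{ran}s$. Indeed, fix a closed neighbourhood $C^+\subseteq O$ of $C$. For small $\eta$ and $x\in C$, the set $N(x,3\eta)$ lies in a continuum $H$ of diameter at most $1$ such that $N(x',\eta)$ meets $H$ only if $x'\in C^+$. For $x$ far out, $s^{-1}[H]$ is then compact, and it is nonempty by (a). So $H\cap\operatorname{ran}s$ is nonempty and clopen in $H$, and $x\in\operatorname{ran}s$.

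Call $O$ \emph{good} if for every $\eps$ there is $\delta$ such that every $f$ satisfying (a) and (b) has an $\eps$-embedding over $O$. By the observation it suffices to prove that $M$ is good. For each class $I$ the set $\bigcup_{i\in I}c_i[\Int B_2]$ is good. So by induction on the number of classes it suffices to prove the following. If $O_1$ is good, $O_2$ is the set just described, and $F_j\subseteq O_j$ are closed, then $F_1\cup F_2$ has a good neighbourhood.

Choose open sets with $F_j\subseteq O_j'$, $\cl O_j'\subseteq O_j''$ and $\cl O_j''\subseteq O_j$. Choose closed sets $C$ and $C'$ with
$$\cl O_1''\cap\cl O_2''\subseteq\Int C,\qquad C\subseteq\Int C',\qquad C'\subseteq O_1\cap O_2.$$
Let $s_j$ be an $\eta$-embedding over $O_j$, with $\eta$ very small. Far out, $s_2$ maps $f^{-1}[O_1''\cap O_2'']$ into $C$. By the observation, $s_1\circ s_2^{-1}$ is defined far out on $C'$, and it is as close to the identity as we wish. Apply Theorem~\ref{t:EK} separately in almost all of the sets $c_i[\Int B_2]$, $i\in I$. This gives an autohomeomorphism $t$ of $M$, again as close to the identity as we wish, that equals $s_1\circ s_2^{-1}$ far out on $C$.

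Far out, the maps $s_1$ on $f^{-1}[O_1'']$ and $t\circ s_2$ on $f^{-1}[O_2'']$ combine into a local homeomorphism close to $f$. It is injective on $f^{-1}[O_1'\cup O_2']$, because two points with the same image have $f$-values so close together that both lie in the same $O_j''$. None of the demands on $\eta$ involves $f$. Thus $O_1'\cup O_2'$ is good.
\end{proof}

\section{Spaces with the remainder of $M$}\label{s:main}

We can now prove the converse of Theorem~\ref{t:CH}.

\begin{theorem}\label{t:main}
Let $Y$ be any paracompact space such that $Y^*$ is homeomorphic to $M^*$. Then $Y$ is $\sigma$-compact and locally compact, it looks like $M$, and it has a closed cobounded subset of weight at most $\cont$.
\end{theorem}

Since $Y^*$ is compact, $Y$ is locally compact, and so it is a topological sum of $\sigma$-compact spaces. The space $M^*$ has only countably many clopen sets, by Lemma~\ref{l:basic}(4) and because the sets $M\setminus K_m$ in the proof of Lemma~\ref{l:comb} have finitely many components. So there are only countably many summands, and $Y$ is $\sigma$-compact. The bound on the weight follows from Lemma~\ref{l:dim}(2), because $|C(M^*)|=\cont$. It remains to show that $Y$ looks like $M$.

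Fix a homeomorphism $h\colon Y^*\to M^*$ and an atlas. Choose a gauge $\eps_0$ such that, for $x\in c_i[B_9]$, the set $N(x,4\eps_0)$ is the image under $c_i$ of a set of diameter less than $1$. Fix an $\eps_0$-lift $f^0$ and let $\Omega_i\subseteq P_i\subseteq Q_i$ be the preimages under $f^0$ of $c_i[\Int B_3]$, $c_i[B_3]$ and $c_i[B_9]$. The $P_i$ and $Q_i$ are compact and form locally finite families. The $\Omega_i$ cover a cobounded set and almost all of them are open.

For an $\eps_0$-lift $f$ let $f_i$ be the restriction of $c_i^{-1}\circ f$ to $Q_i$. By Lemma~\ref{l:props}(1), for almost all $i$ this map is defined and
$$f_i[P_i]\subseteq B_4,\qquad f^{-1}[c_i[B_2]]\subseteq\Omega_i,\qquad f^{-1}[c_i[B_8]]\subseteq Q_i.$$
`All sufficiently fine lifts' will mean all $\eps$-lifts, for some $\eps\le\eps_0$. Let $\langle a_i\rangle_i$ be any sequence of positive numbers and let $\cV_i$ be any open cover of $Q_i$. Parts (1), (2) and (5) of Lemma~\ref{l:props} yield:
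\begin{enumerate}
\item[(A)] For all sufficiently fine lifts $f,f'$ and almost all $i$ we have $\|f_i-f_i'\|<a_i$.
\item[(B)] For all sufficiently fine lifts $f$ and almost all $i$, every point of $B_7$ is at distance less than $a_i$ from $f_i[Q_i]$.
\item[(C)] There are $\rho_i>0$ such that, for all sufficiently fine lifts $f$ and almost all $i$, if $|f_i(y)-f_i(y')|\le\rho_i$ then $y$ and $y'$ are $\cV_i$-close.
\end{enumerate}

The finite set of exceptions depends on the lifts. Our task is to extract a property that does not mention lifts and holds for almost every single $i$. It is phrased in terms of the following two notions, in which we suppress the index $i$.

Let $\cV$ be an open cover of $Q$. A \emph{$\cV$-sketch} is a pair $(\phi,r)$, with $\phi\colon Q\to\R^n$ continuous and $r>0$, such that
\begin{enumerate}
\item[(i)] if $|\phi(y)-\phi(y')|\le5r$, then $y$ and $y'$ are $\cV$-close, and
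\item[(ii)] every point within $3r$ of $\phi[P]$ is within $r$ of $\phi[Q]$.
\end{enumerate}
The \emph{cell} of $y\in P$ is the closed ball of radius $2r$ about $\phi(y)$, and the \emph{body} of the sketch is the union of all cells. It is compact.

A continuous map $f\colon P\to\R^n$ is \emph{$a$-absorbing} if there is an open cover $\cV$ of $Q$ such that the body of every $\cV$-sketch has an embedding into $\R^n$ that maps the cell of each $y\in P$ into the ball of radius $a$ about $f(y)$.

\begin{lemma}\label{l:absorb}
Let $a_i>0$ for all $i$. For all sufficiently fine lifts $f$ and almost all $i$, the restriction of $f_i$ to $P_i$ is $a_i$-absorbing.
\end{lemma}

\begin{proof}
Let $\delta_i$ come from Lemma~\ref{l:ferry} for $a_i/2$. Let $\eps$ witness (A) for the numbers $\min\{a_i/2,\delta_i/4\}$, and let $f$ be an $\eps$-lift. Choose $\cV_i$ so that $f_i$ varies by less than $\delta_i/4$ on its members. Suppose that for infinitely many $i$ there is a $\cV_i$-sketch $(\phi_i,r_i)$ without an embedding as required.

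Apply (C) to covers on whose members $\phi_i$ varies by less than $r_i$, to get numbers $\rho_i<\delta_i/4$. Take an $\eps$-lift $f'$ so fine that (C) holds for it, and also (B) with the numbers $\rho_i/2$. Fix a large $i$ for which we chose a sketch, and drop the index.

Finitely many open balls of radius $\rho/2$ about points $f'(y_j)$ cover $B_7$. With a subordinate partition of unity put $g(x)=\sum_j\lambda_j(x)\phi(y_j)$. Then, for $x\in B_7$ and $y\in Q$,
$$|x-f'(y)|<\rho/2\quad\text{implies}\quad|g(x)-\phi(y)|<r.$$
Suppose $|g(x)-g(x')|\le3r$. Pick $y,y'\in Q$ with $|x-f'(y)|<\rho/2$ and $|x'-f'(y')|<\rho/2$. Then $|\phi(y)-\phi(y')|\le5r$, so $|f(y)-f(y')|<\delta/4$ by (i), and therefore $|x-x'|<3\delta/4+\rho<\delta$.

So Lemma~\ref{l:ferry} applies to $g$ with $t=3r$ and gives an embedding $s$. If $z$ is in the cell of $y\in P$, then $f'(y)\in B_4$ and $|z-g(f'(y))|\le3r$. Hence $|s(z)-f'(y)|<a/2$ and $|s(z)-f(y)|<a$. This contradicts the choice of the sketch.
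\end{proof}

Call a sketch $(\phi,r)$ \emph{extendable} if for every $a>0$ there is an $a$-absorbing map within $r$ of $\phi$ on $P$.

\begin{lemma}\label{l:extend}
For almost all $i$, every open cover $\cV$ of $Q_i$ admits an extendable $\cV$-sketch.
\end{lemma}

\begin{proof}
Suppose that $\cV_i$ is a counterexample for infinitely many $i$. Take $\rho_i$ from (C) and put $r_i=\min\{\rho_i/5,1\}$. Let $\eps$ witness (C), as well as (A) and (B) for the numbers $r_i$, and let $f$ be an $\eps$-lift. For almost all of our $i$ the pair $(f_i,r_i)$ is a $\cV_i$-sketch. So there is $a_i>0$ such that no $a_i$-absorbing map is within $r_i$ of $f_i$ on $P_i$. But by Lemma~\ref{l:absorb} and (A), a sufficiently fine $\eps$-lift provides such a map for almost all $i$.
\end{proof}

We now pass to metrizable quotients, in the manner of \textsc{Bandlow} \cite{B}. By a \emph{model} we mean a countable elementary submodel $\fN$ of a fixed large $H(\lambda)$ that contains $Y$, $M$, $h$, $f^0$ and the atlas. Let $\pi\colon Y\to Y_\fN$ be the diagonal of all continuous real-valued functions on $Y$ that belong to $\fN$, taken onto its range. One of these functions is proper, so $\pi$ is perfect. By Tietze's theorem every germ $Y\to M$ in $\fN$ factors through $\pi$ far out. In particular, almost all $\Omega_i$, $P_i$ and $Q_i$ are unions of fibers of $\pi$, and almost all $\pi[\Omega_i]$ are open.

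\begin{lemma}\label{l:limit}
Let $\fN$ be a model. For almost all $i$ the following holds. If $a$ is a positive rational and $f\in\fN$ is $a$-absorbing on $P_i$, then there is an embedding $e\colon\pi[P_i]\to\R^n$, open on $\pi[\Omega_i]$, with $\|e\circ\pi-f\|\le a$.

Moreover, if $\fN'\supseteq\fN$ is a model with quotient map $\pi'$, then $e\circ\pi$ is a uniform limit of maps $e'\circ\pi'$, where $e'\colon\pi'[P_i]\to\R^n$ is an embedding that is open on $\pi'[\Omega_i]$.
\end{lemma}

\begin{proof}
Take $i$ as in Lemma~\ref{l:extend} and the preceding paragraph, and drop it from the notation. Fix a metric on $Y_\fN$. There are open covers of $Q$ in $\fN$ whose images under $\pi$ have arbitrarily small mesh.

We choose in $\fN$ covers $\cV_k$, extendable $\cV_k$-sketches $(\phi_k,r_k)$, and embeddings $s_k$ of their bodies into $\R^n$. Let $C_k(y)$ denote the image under $s_k$ of the cell of $y$. We arrange that $C_0(y)$ lies within $a$ of $f(y)$, that $C_{k+1}(y)\subseteq C_k(y)$, and that for $k\ge1$ the mesh of $\pi[\cV_k]$ and the diameters of the $C_k(y)$ are at most $2^{-k}$.

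The start is possible because $f$ is $a$-absorbing. Given stage $k$, choose a positive rational $b\le r_k$ such that $s_k$ maps sets of diameter at most $2b$ to sets of diameter at most $2^{-k-1}$. Take a $b$-absorbing map $f'$ within $r_k$ of $\phi_k$. Let $\cV_{k+1}$ be a witnessing cover with small enough mesh, and take an extendable $\cV_{k+1}$-sketch. Its body has an embedding $s$ that maps the new cell of $y$ into the ball of radius $b$ about $f'(y)$, and hence into the old cell of $y$. Put $s_{k+1}=s_k\circ s$. By elementarity each of these choices can be made in $\fN$.

The $\phi_k$ factor through $\pi$, so from now on we let $y$ range over $\pi[Q]$. For $y\in\pi[P]$ let $e(y)$ be the point of $\bigcap_kC_k(y)$. Then $e$ is the uniform limit of the maps $s_k\circ\phi_k$. If $e(y)=e(y')$, then at every stage the cells of $y$ and $y'$ meet, so $y=y'$ by (i). Thus $e$ is an embedding.

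Let $y_0\in\pi[\Omega]$. We show that $e(y_0)$ is interior to the range of $e$. Choose $\gamma>0$ such that the $2\gamma$-ball about $y_0$ lies in $\pi[\Omega]$. Let $H$ be an open ball about $e(y_0)$ whose closure contains no $e(y)$ with $y$ at distance $\gamma$ or more from $y_0$. Let $k$ be large and suppose that $C_k(y)$ meets $H$. Then $y$ is within $\gamma$ of $y_0$. By (ii), any $z$ within $3r_k$ of $\phi_k(y)$ is within $r_k$ of some $\phi_k(y')$. By (i), $y'$ is within $2^{-k}<\gamma$ of $y$, so $y'\in\pi[P]$ and $z$ lies in the body. Thus the cell of $y$ is interior to the body, and by invariance of domain $C_k(y)$ is interior to $\operatorname{ran}s_k$.

It follows that $H\cap\operatorname{ran}s_k$ is clopen in $H$. It contains $e(y_0)$, so $H\subseteq\operatorname{ran}s_k$. Every point of $\operatorname{ran}s_k$ is within $2^{-k}$ of the compact set $\operatorname{ran}e$, and so $H\subseteq\operatorname{ran}e$.

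For the last statement, keep stages $0,\dots,k$ and continue the construction in $\fN'$. The resulting map $e'\circ\pi'$ is within $2^{-k}$ of $e\circ\pi$.
\end{proof}

\begin{lemma}\label{l:global}
For every model $\fN$ and every gauge $\eps\in\fN$ there is a homeomorphism at infinity $g\colon Y_\fN\to M$ such that $g\circ\pi$ is an $\eps$-lift.
\end{lemma}

\begin{proof}
We make the following choices in $\fN$. Take $\delta\le\eps/4$ from Lemma~\ref{l:glue} for $\eps/4$. Take rationals $a_i\in(0,1)$ such that $x\in B_4$ and $|x-x'|\le a_i$ imply $c_i(x')\in N(c_i(x),\delta)$. Take a $\delta/3$-lift $f$ that is fine enough for Lemma~\ref{l:absorb}.

For almost all $i$, Lemma~\ref{l:limit} gives an embedding $e_i$ with $e_i\circ\pi$ within $a_i$ of $f_i$. The germ $Y_\fN\to M$ induced by $f$ satisfies (a) of Lemma~\ref{l:glue} by Lemma~\ref{l:props}(2), and the maps $c_i\circ e_i$ witness (b). So some homeomorphism at infinity $g$ is $\eps/4$-close to it. By Lemma~\ref{l:props}(3), $g\circ\pi$ is an $\eps$-lift.
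\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
The models, ordered by inclusion, give a $\sigma$-directed system that satisfies condition (1) of~\ref{ss:look}. Lemma~\ref{l:global} gives condition (2).

For (3), let $\fN\subseteq\fN'$ and let $p\colon Y_{\fN'}\to Y_\fN$ be the bonding map. Take $g$ and the $e_i$ as in the last proof, and put $f=g\circ p$. The open sets $g[\pi[\Omega_i]]$, for large $i$, cover a cobounded subset of $M$. Choose a second atlas $\langle c_j'\rangle_j$ such that almost every $c_j'[B_{10}]$ lies in one of them. For such $j$ and $i$, the set $f^{-1}[c_j'[B_2]]$ is a compact subset of $\pi'[\Omega_i]$, and $e_i\circ p$ maps it into the open set $e_i[\pi[\Omega_i]]$. Take $e'$ as in Lemma~\ref{l:limit} very close to $e_i\circ p$. Then $g\circ e_i^{-1}\circ e'$ is an open embedding of $f^{-1}[c_j'[\Int B_2]]$ that is as close to $f$ as we wish.

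The range of $f$ is cobounded, so $f$ satisfies (a) and (b) of Lemma~\ref{l:glue} for every $\delta$. Hence $f$ is a near-homeomorphism at infinity, and so is $p$.
\end{proof}

\section{Two special cases}\label{s:special}

Theorems~\ref{t:CH} and~\ref{t:main} together give the characterization under $\CH$. In two situations the inverse system disappears.

\begin{theorem}\label{t:metric}
Let $Y$ be any metrizable space, or let $\mathfrak b>\omega_1$ and let $Y$ be any paracompact space. Then $Y^*$ and $M^*$ are homeomorphic if and only if $Y$ and $M$ have homeomorphic closed cobounded subsets.

Moreover, for every homeomorphism $h\colon Y^*\to M^*$ and every countable set $\mathcal F\subseteq C(M^*)$ there is a trivial homeomorphism $g^*\colon Y^*\to M^*$ with $\chi\circ g^*=\chi\circ h$ for all $\chi\in\mathcal F$.
\end{theorem}

\begin{proof}
Only the last statement needs proof. By Theorem~\ref{t:main}, $Y$ is $\sigma$-compact and locally compact. If $Y$ is metrizable, then every model contains a countable family of functions that separates points, so $Y_\fN=Y$. Take a gauge $\eps$ that controls extensions of all members of $\mathcal F$, and a model that contains $\eps$. Now apply Lemmas~\ref{l:global} and~\ref{l:props}(4).

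If $\mathfrak b>\omega_1$, it suffices to find a metrizable closed cobounded subset of $Y$. Suppose that there is none. Take sets $D_k$ and functions $\psi_\alpha$, $\alpha<\omega_1$, from Lemma~\ref{l:dim}(2). Write $\psi_\alpha^*=\chi_\alpha^*\circ h$, take a gauge $\eps$ that controls all the $\chi_\alpha$, and let $f$ be an $\eps$-lift. By Lemma~\ref{l:props}(4), each $\psi_\alpha-\chi_\alpha\circ f$ vanishes at infinity. So for some $k$ and uncountably many $\alpha$ its norm on $D_k$ is less than $1/8$. These $\chi_\alpha$ form an uncountable $1/4$-separated subset of the separable space $C(f[D_k])$, a contradiction.
\end{proof}

In particular $\CH$ cannot be omitted from Theorem~\ref{t:CH}. If $X$ is the long line of length $\omega_1\times\omega$, then the statement that $(X\times S^{n-1})^*$ and $(\R^n)^*$ are homeomorphic is independent of ZFC.

\begin{remark}
\textsc{Brian, Dow} and \textsc{Hart} \cite{BDH} proved that under $\CH$ there is an order-reversing autohomeomorphism of $\HH^*$. For $n\ge2$, by contrast, no autohomeomorphism of $(\R^n)^*$ takes the function $e^{i|x|}$ to its conjugate. Otherwise Theorem~\ref{t:metric} would give a homeomorphism at infinity $g$ with $e^{i(|g(x)|+|x|)}\to1$. Then $|g(x)|+|x|$ would be bounded on a connected neighbourhood of infinity.
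\end{remark}

\begin{remark}\label{r:sharp}
Theorem~\ref{t:main} fails in dimension one. Under $\CH$, the $\sigma$-compact interval $[a_0,L)$ in Theorem~3.2 of \textsc{Dow} and \textsc{Hart} \cite{DH} has remainder $\HH^*$. It is not locally connected outside any compact set, so it does not look like $\HH$.

Nor can connectedness simply be dropped. By the results of \textsc{Ghasemi} \cite{G} there is an infinite family of pairwise non-homeomorphic closed surfaces such that, under $\CH$, the sums of any two infinite subfamilies have homeomorphic remainders.
\end{remark}

Finite dimension was used to cover $M$ by finitely many discrete families, and the manifold structure was essential in Section~\ref{s:emb}. This leaves the following question.

\begin{question}
Does Theorem~\ref{t:metric} hold when $M$ is a connected Hilbert cube manifold? Does it hold when $M$ is a connected, finite-dimensional, locally finite polyhedron without local cut points?
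\end{question}

\begin{thebibliography}{9999}

\bibitem[1991]{B} \textsc{I. Bandlow}, A construction in set-theoretic topology by means of elementary substructures, \emph{Z. Math. Logik Grundlag. Math.} \textbf{37}, 467--480.

\bibitem[2025]{BDH} \textsc{W. Brian, A. Dow and K. P. Hart}, $\mathbb M^*$, $\mathbb N^*$, and $\mathbb H^*$, arXiv:2505.04425.

\bibitem[1979]{CF} \textsc{T. A. Chapman and S. Ferry}, Approximating homotopy equivalences by homeomorphisms, \emph{Amer. J. Math.} \textbf{101}, 583--607.

\bibitem[1970]{CK} \textsc{J. Cheeger and J. M. Kister}, Counting topological manifolds, \emph{Topology} \textbf{9}, 149--151.

\bibitem[1993]{DH} \textsc{A. Dow and K. P. Hart}, \v Cech--Stone remainders of spaces that look like $[0,\infty)$, \emph{Acta Univ. Carolin. Math. Phys.} \textbf{34}; arXiv:math/9305202.

\bibitem[1971]{EK} \textsc{R. D. Edwards and R. C. Kirby}, Deformations of spaces of imbeddings, \emph{Ann. of Math.} \textbf{93}, 63--88.

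\bibitem[1995]{E} \textsc{R. Engelking}, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo.

\bibitem[2022]{FGVV} \textsc{I. Farah, S. Ghasemi, A. Vaccaro and A. Vignati}, Corona rigidity, arXiv:2201.11618.

\bibitem[2023]{FV} \textsc{I. Farah and A. Vignati}, Obstructions to countable saturation in corona algebras, \emph{Proc. Amer. Math. Soc.} \textbf{151}; arXiv:2203.09351.

\bibitem[1979]{F} \textsc{S. Ferry}, Homotoping $\eps$-maps to homeomorphisms, \emph{Amer. J. Math.} \textbf{101}, 567--582.

\bibitem[1991]{FW} \textsc{S. Ferry and S. Weinberger}, Curvature, tangency, and controlled topology, \emph{Invent. Math.} \textbf{105}, 401--414.

\bibitem[2016]{G} \textsc{S. Ghasemi}, Reduced products of metric structures: a metric Feferman--Vaught theorem, \emph{J. Symb. Log.} \textbf{81}, 856--875.

\bibitem[1983]{J2} \textsc{W. Jakobsche}, Approximating homotopy equivalences of surfaces by homeomorphisms, \emph{Fund. Math.} \textbf{118}, 1--9.

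\bibitem[1988]{J3} \textsc{W. Jakobsche}, Approximating homotopy equivalences of $3$-manifolds by homeomorphisms, \emph{Fund. Math.} \textbf{130}, 157--168.

\bibitem[1977]{K} \textsc{S. Koppelberg}, Boolean algebras as unions of chains of subalgebras, \emph{Algebra Universalis} \textbf{7}, 195--203.

\bibitem[2022]{LN} \textsc{A. Lytchak and K. Nagano}, Topological regularity of spaces with an upper curvature bound, \emph{J. Eur. Math. Soc.} \textbf{24}, 137--165.

\bibitem[1980]{vMM} \textsc{J. van Mill and C. F. Mills}, A topological property enjoyed by near points but not by large points, \emph{Topology Appl.} \textbf{11}, 199--209.

\bibitem[2017]{V17} \textsc{A. Vignati}, Nontrivial homeomorphisms of \v Cech--Stone remainders, \emph{M\"unster J. Math.} \textbf{10}; arXiv:1609.02616.

\bibitem[2022]{V22} \textsc{A. Vignati}, Rigidity conjectures for continuous quotients, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{55}; arXiv:1812.01306.

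\end{thebibliography}

\end{document}
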